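\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheoremstyle{custom}{9pt}{9pt}{\upshape}{}{\bfseries}{}{0.4em }{}

\swapnumbers \theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{custom}
\newtheorem{nr}[subsection]{}

\newcommand{\df}{\emph}
\newcommand{\tto}{\nrightarrow}
\newcommand{\two}{\mathbf{2}}
\newcommand{\x}{\mathfrak{x}}
\newcommand{\y}{\mathfrak{y}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\A}{\mathcal{A}}
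\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Cls}{\mathbf{Cls}}
\newcommand{\KlAlg}{\mathbf{KlAlg}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sup}{\mathbf{Sup}}
\newcommand{\TM}{T_{\!_M}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}

\begin{document}

\title{The exact scope of the Kleisli presentation of lax algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary quantale, we characterize the ordered monads whose towers of neighborhood systems are the lax algebras of an order-compatible lax extension. This gives the optimal form of a theorem of Seal, and reaches categories that no associative lax extension can describe. We also show that towers can always be reduced to single neighborhood systems precisely when the quantale is a completely distributive frame. Two counterexamples prove that, once lax extensions are required to respect the monad structure, neither towers nor lax algebras subsume the other, even after a change of monad and quantale.
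\end{abstract}

\section{Introduction}

A topology may be given by neighborhoods or by convergence. The first description led G\"ahler \cite{Gahler} to the category $\KlAlg(\T)$ of Kleisli algebras of an ordered monad $\T$, and the second led Barr \cite{Barr} to what are now the categories $\Alg(\T,\V)$ of lax algebras over a quantale $\V$. Using a variant of Zhang's towers \cite{Zhang}, Seal \cite[Theorem 4.3]{Seal09} obtained an isomorphism
\[
\KlAlg(\T,\V)\cong\Alg(\T,\V)
\]
under three assumptions: $\T$ factors coherently through $\Sup$, the quantale $\V$ is completely distributive, and the monad functor carries its Kleisli extension. These constructions were studied further by Schubert and Seal \cite{SS}. The most general later result known to us starts from the convergence side: every \emph{associative} lax extension of a monad $\T$ yields a monad $\Pi$, factoring coherently through $\Sup$, with
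\[
\Alg(\T,\V)\cong\KlAlg(\Pi)\ ;
\]
see \cite[IV.3.2]{MonTop}, and \cite{HS}, where the Kleisli extension is also generalized to monads under the $\V$-powerset monad.

All these results provide sufficient conditions. Our main result, Theorem \ref{main}, provides necessary and sufficient ones. For an arbitrary quantale, and an ordered monad that is not assumed to be complete or coherent, Seal's correspondence is an isomorphism for some order-compatible lax extension exactly when $\T$ is \emph{$\V$-admissible}. If the unit of $\V$ is its top element, this means that $\T$ is coherent, has non-empty suprema preserved by substitution, and satisfies a splitting condition on variables. The splitting condition is automatic in the presence of least elements, but not in general. For monads factoring through $\Sup$, the mere removal of complete distributivity is an easy observation, for which we claim no priority.

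Section \ref{defs} fixes the terminology, Section \ref{ext} constructs the lax extension of an admissible monad, and Section \ref{towers} proves the main result. In Section \ref{monadext} we show that at most one lax extension \emph{of the monad} yields the isomorphism, and that there is one for all admissible $\T$ if and only if $\V$ is completely distributive. Section \ref{clos} compares the two isomorphisms displayed above: the associative theory accounts for all of Seal's categories over $\V$ if and only if $\V$ is a completely distributive frame, and it misses some admissible monads already for $\V=\two$. Finally, one may hope that every category of towers consists of lax algebras for a lax extension of \emph{some} monad, and conversely. Section \ref{counter} disproves both statements.

\section{Towers and lax algebras}\label{defs}

We follow the notation of \cite{Seal09}. Throughout, $\V$ is a unital quantale, not necessarily commutative, with unit $k\ne\bot$. Isomorphisms of categories are concrete over $\Set$.

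\begin{nr}
\textbf{Ordered monads.} Let $\T=(T,e,m)$ be a $\Set$-monad. For $\x\in TX$ and $\phi:X\to TY$, we write $\x[\phi]:=m_Y\cdot T\phi(\x)$, and call $\x\mapsto\x[\phi]$ a \df{substitution}. The maps $Tf$ and $m_X$ are substitutions, and Kleisli composition is given by $\psi\circ\phi(x)=\phi(x)[\psi]$. If $X\subseteq Y$, an element of $TX$ and its image in $TY$ are denoted by the same symbol.

The monad is \df{ordered} if each $TX$ is partially ordered and all substitutions are monotone. It is \df{coherent} if moreover $\phi\le\psi$ (pointwise) implies $\x[\phi]\le\x[\psi]$. It \df{factors through $\Sup$} if each $TX$ is a complete lattice and substitutions preserve all suprema.
\end{nr}

\begin{nr}
\textbf{Complete distributivity.} We write $a\prec c$ if $a$ belongs to every down-set of $\V$ whose supremum is above $c$. The quantale is \df{completely distributive} if $c=\bigvee\{a\,|\,a\prec c\}$ for all $c$. In that case, $a\prec\bigvee\A$ holds if and only if $a\prec c$ for some $c\in\A$.
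\end{nr}

\begin{nr}
\textbf{Lax extensions.} A $\V$-matrix $r:X\tto Y$ is a map $X\times Y\to\V$. Its transpose is $r^\circ$, composition is $s\cdot r(x,z)=\bigvee_y r(x,y)\otimes s(y,z)$, and a map is identified with the matrix equal to $k$ on its graph and $\bot$ elsewhere. A \df{lax extension} of $T$ is a monotone assignment of matrices $\hT r:TX\tto TY$ to matrices $r:X\tto Y$ such that
\begin{enumerate}
\item[$(T_1)$] $Tf\le\hT f$ and $(Tf)^\circ\le\hT(f^\circ)$ for all maps $f$ ,
\item[$(T_2)$] $\hT s\cdot\hT r\le\hT(s\cdot r)$ .
\end{enumerate}
These imply $\hT(g^\circ\cdot r\cdot f)=(Tg)^\circ\cdot\hT r\cdot Tf$ for maps $f,g$. If $\T$ is ordered, $\hT$ is \df{order-compatible} when $\x\le\y\iff k\le\hT1_X(\x,\y)$. We say that $\hT$ is a lax extension \df{of the monad} $\T$ if, as required in \cite{MonTop}, it also satisfies
\begin{enumerate}
\item[$(T_3)$] $r(x,y)\le\hT r(e(x),e(y))$ ,
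\item[$(T_4)$] $\hT\hT r(\X,\Y)\le\hT r(m(\X),m(\Y))$ .
\end{enumerate}
Such an extension is \df{associative} if $(T_2)$ is an equality and $\hT\hT r\cdot m_X^\circ=m_Y^\circ\cdot\hT r$.
\end{nr}

\begin{nr}\label{laxalg}
\textbf{Lax algebras.} A \df{structure} on $Z$ is a matrix $r:TZ\tto Z$ with $1_Z\le r\cdot e_Z$ and $r\cdot\hT r\le r\cdot m_Z$. The pairs $(Z,r)$ form the category $\Alg(\T,\V)$, a map $f$ being a morphism from $r$ to $s$ if $r\le f^\circ\cdot s\cdot Tf$. Pointwise infima of structures are structures, and so is the matrix $f^\circ\cdot s\cdot Tf$ \df{induced} by a structure $s$ along any map $f$. Since it is the largest structure making $f$ a morphism, concrete isomorphisms preserve induced structures.

Let $r$ be a structure on $Z$, and suppose that $s:X\tto Y$, $\phi:X\to TZ$ and $f:Y\to Z$ satisfy $s\le f^\circ\cdot r\cdot\phi$. Then $\hT s(\x,\y)\le\hT r(T\phi(\x),Tf(\y))$, so that
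\begin{equation}\label{cut}
\hT s(\x,\y)\otimes r(Tf(\y),z)\le r(\x[\phi],z)\ .
\end{equation}
For $s=1_X$, this gives
\begin{equation}\label{barr}
k\le r(\phi(x),f(x))\text{ for all }x\in X\implies r(Tf(\x),z)\le r(\x[\phi],z)\ .
\end{equation}

If $\hT$ extends the monad and $c:X\tto X$ is reflexive and transitive, then
\[
L(X,c):=(TX,\hT c\cdot m_X)
\]
is a lax algebra (see \cite{Tholen}). Indeed, $1\le\hT c$, and $\hT c\cdot m\cdot\hT\hT c\cdot Tm\le\hT c\cdot\hT c\cdot m\cdot Tm\le\hT c\cdot m\cdot m$.
\end{nr}

\begin{nr}
\textbf{Towers.} Let $\T$ be ordered. A \df{$\V$-neighborhood} on $X$ is a family $q=(q^a)_{a\in\V}$ in $TX$ such that
\begin{enumerate}
\item[$(K_0)$] $q^{\bigvee\A}$ is the infimum of $\{q^a\,|\,a\in\A\}$, for all $\A\subseteq\V$ .
\end{enumerate}
Equivalently, for every $\x\in TX$ there is an element $\langle\x,q\rangle\in\V$ with
\begin{equation}\label{galois}
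a\le\langle\x,q\rangle\iff\x\le q^a\ .
\end{equation}
In particular, $q$ is antitone and $q^\bot$ is a top element of $TX$. Let $NX$ be the set of $\V$-neighborhoods on $X$. A \df{tower} is a map $\alpha:X\to NX$ whose components $\alpha^a:X\to TX$ satisfy
\begin{enumerate}
\item[$(K_1)$] $e_X\le\alpha^k$ ,
\item[$(K_2)$] $\alpha^a\circ\alpha^b\le\alpha^{a\otimes b}$ .
\end{enumerate}
Towers form the category $\KlAlg(\T,\V)$, with morphisms the maps $f$ such that $Tf\cdot\alpha^a\le\beta^a\cdot f$ for all $a$. For $\V=\two$ we identify $\alpha$ with $\alpha^\top$ and write $\KlAlg(\T)$.

Set $r_\alpha(\x,x):=\langle\x,\alpha(x)\rangle$. By \eqref{galois}, the assignment $\alpha\mapsto r_\alpha$ is injective, and $f$ is a morphism of towers if and only if $r_\alpha\le f^\circ\cdot r_\beta\cdot Tf$. Thus, it is an isomorphism $\KlAlg(\T,\V)\cong\Alg(\T,\V)$ exactly when the structures are the matrices $r_\alpha$. We then say that $\hT$ \df{realizes the towers}.
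\end{nr}

\section{A lax extension for admissible monads}\label{ext}

\begin{nr}
\textbf{Admissible monads.} An ordered monad $\T$ is \df{$\V$-admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[$(A_1)$] Each $TX$ has all non-empty suprema, and substitutions preserve them.
\item[$(A_2)$] $\T$ is coherent.
\item[$(A_3)$] Let $\pi:X+Y\to X+1$ be the map collapsing $Y$. For all $\x\in TX$ and $\z\in T(X+Y)$,
\[
\x\le T\pi(\z)\text{ in }T(X+1)\implies\x\le\z\text{ in }T(X+Y)\ .
\]
\item[$(A_4)$] If $k\ne\top$, each non-empty $TX$ has a least element, and substitutions preserve it.
\end{enumerate}
\end{nr}

\begin{ex}\label{examples}
A monad factoring coherently through $\Sup$ is $\V$-admissible for every $\V$: for $(A_3)$, substitute $\bot\in T(X+Y)$ for the added point and use coherence. Conditions $(A_1)$ to $(A_3)$ then pass to every submonad that is closed under non-empty suprema. This covers non-empty subsets, proper filters, and H\"ohle's many-valued filters \cite{Hohle} in their original form.

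Condition $(A_3)$ does not follow from $(A_1)$ and $(A_2)$. Let $E=\{0,1,\top\}$ with $0,1$ incomparable, and let $TX$ be the set of monotone maps $E^X\to E$, ordered pointwise, with substitution given by composition. Then $(A_1)$ and $(A_2)$ hold. But $(A_3)$ fails for the constant $\x=\top\in T\emptyset$ and the map $\z:E^2\to E$ equal to $0$ at $(0,1)$ and to $\top$ elsewhere.
\end{ex}

\begin{nr}
\textbf{The Kleisli extension.} Let $\T$ be $\V$-admissible and $R\subseteq X\times Y$. Two maps $\phi:X\to TZ$ and $\psi:Y\to TZ$ are \df{$R$-compatible} if $xRy$ implies $\phi(x)\le\psi(y)$. We write $\x\sqsubseteq_R\y$ if $\x[\phi]\le\y[\psi]$ for all $Z$ and all $R$-compatible pairs. For $r:X\tto Y$, let $r_a=\{(x,y)\,|\,a\le r(x,y)\}$ and
\[
\TM r(\x,\y):=\bigvee\{a\in\V\,|\,\x\sqsubseteq_{r_a}\y\}\ .
\]
Testing against compatible maps is the idea behind codensity liftings \cite{KSU}, and the passage from $\two$ to $\V$ is the strata construction of \cite{CH,SS}. If $\T$ factors through $\Sup$ and $\rho(y)=\bigvee_{xRy}e(x)$, then $(e,\rho)$ is $R$-compatible, and $\phi\circ\rho\le\psi$ for every $R$-compatible pair. Hence $\x\sqsubseteq_R\y$ means $\x\le\y[\rho]$, and $\TM$ is the Kleisli extension of \cite{Seal09}.
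\end{nr}

\begin{prop}\label{isext}
If $\T$ is $\V$-admissible, then $\TM$ is an order-compatible lax extension of $T$. If $\V$ is completely distributive, it is a lax extension of the monad.
\end{prop}

\begin{proof}
The relation $\sqsubseteq_R$ grows with $R$, so $\TM$ is monotone. Coherence gives $\x\sqsubseteq_f Tf(\x)$ and $Tf(\x)\sqsubseteq_{f^\circ}\x$, whence $(T_1)$. It also shows that $\x\le\y$ implies $k\le\TM1_X(\x,\y)$. Conversely, this inequality yields $\x\sqsubseteq_R\y$ for a subset $R$ of the diagonal, and the pair $(e,e)$ gives $\x\le\y$.

Since the composite of $r_a$ and $s_b$ lies in $(s\cdot r)_{a\otimes b}$, condition $(T_2)$ follows once we show that $\x\sqsubseteq_R\y\sqsubseteq_S\z$ implies $\x\sqsubseteq_{S\cdot R}\z$, for $R\subseteq X\times Y$ and $S\subseteq Y\times W$. Let $\phi:X\to TZ$ and $\psi:W\to TZ$ be $S\cdot R$-compatible, write $1=\{*\}$, and set
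\[
\chi(y)=\bigvee\big(\{e(*)\}\cup\{\phi(x)\,|\,xRy\}\big)\in T(Z+1)\ ,\qquad\psi'(w)=\psi(w)\vee e(w)\in T(Z+W)\ .
\]
If $\pi$ collapses $W$, then $T\pi\cdot\psi'(w)=\psi(w)\vee e(*)$. So $(\phi,\chi)$ is $R$-compatible and $(\chi,T\pi\cdot\psi')$ is $S$-compatible, and
\[
\x[\phi]\le\y[\chi]\le T\pi(\z[\psi'])\ .
\]
By $(A_3)$, $\x[\phi]\le\z[\psi']$ in $T(Z+W)$. Substituting $\psi(w)$ for each $w$ yields $\x[\phi]\le\z[\psi]$.

Condition $(T_3)$ is clear. For $(T_4)$, suppose that $\X\sqsubseteq_{(\TM r)_a}\Y$ and $b\prec a$. Then $(\TM r)_a$ is contained in $\sqsubseteq_{r_b}$. Hence, if $(\phi,\psi)$ is $r_b$-compatible, the pair $((-)[\phi],(-)[\psi])$ is $(\TM r)_a$-compatible, and $m(\X)[\phi]\le m(\Y)[\psi]$. So $b\le\TM r(m(\X),m(\Y))$, and complete distributivity concludes.
\end{proof}

The next result will be our source of towers.

\begin{prop}\label{theta}
Let $\T$ be $\V$-admissible and $\theta:U\to NZ$ a map. There is a tower $\alpha$ on $U$ such that, for all $\z\in TU$,
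\[
\z\le\alpha^b(u)\iff\z[\theta^a]\le\theta^{a\otimes b}(u)\text{ for all }a\in\V\ .
\]
\end{prop}

\begin{proof}
The elements $\z$ satisfying the right-hand side form a down-set closed under non-empty suprema. It contains $e(u)$ if $k=\top$, and $\bot$ otherwise, so it has a largest element $\alpha^b(u)$. For fixed $\z$, the elements $b$ satisfying the right-hand side form a down-set closed under all suprema, which is $(K_0)$. Condition $(K_1)$ is clear, and $(K_2)$ follows from $\alpha^c(u)[\alpha^b][\theta^a]\le\alpha^c(u)[\theta^{a\otimes b}]\le\theta^{a\otimes b\otimes c}(u)$.
\end{proof}

\section{Towers as lax algebras}\label{towers}

\begin{thm}\label{main}
Let $\T$ be an ordered monad and $\V$ any non-trivial unital quantale. The following conditions are equivalent.
\begin{enumerate}[i)]
\item $\T$ is $\V$-admissible.
\item There is an order-compatible lax extension of $T$ for which $\alpha\mapsto r_\alpha$ is an isomorphism
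\[
\KlAlg(\T,\V)\cong\Alg(\T,\V)\ .
\]
\end{enumerate}
When they hold, $\TM$ is such an extension. If $\V$ is completely distributive, they are also equivalent to:
\begin{enumerate}[i)]
\setcounter{enumi}{2}
\item Some lax extension of the monad $\T$ realizes the towers.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $\T$ is $\V$-admissible. In view of Proposition \ref{isext}, we have to show that $\TM$ realizes the towers. A reflexive matrix $r:TX\tto X$ is a structure for $\TM$ if and only if
\begin{equation}\label{trans}
\X\sqsubseteq_{r_a}\y\ \text{ and }\ b\le r(\y,z)\implies a\otimes b\le r(m(\X),z)\ .
\end{equation}
If $r=r_\alpha$, the pair $(1_{TX},\alpha^a)$ is $r_a$-compatible. The hypotheses of \eqref{trans} then give $m(\X)\le\y[\alpha^a]\le\alpha^b(z)[\alpha^a]\le\alpha^{a\otimes b}(z)$, so $r_\alpha$ is a structure.

Conversely, let $r$ be a structure, and $\A=\{\x\,|\,a\le r(\x,z)\}$. If $\x\le\y$, then $Te(\x)\sqsubseteq_{r_k}\y$ by reflexivity and coherence, so $\A$ is a down-set by \eqref{trans}. It is non-empty: it contains $e(z)$ if $k=\top$, and otherwise it contains $m(\bot)$, because $\bot\sqsubseteq_{r_a}e(z)$. Since $\bigvee_{\x\in\A}e(\x)\sqsubseteq_{r_a}e(z)$, it also contains $\alpha^a(z):=\bigvee\A$. Therefore $\x\le\alpha^a(z)\iff a\le r(\x,z)$, which yields $(K_0)$, $(K_1)$ and $r=r_\alpha$. Finally, $T\alpha^a(\y)\sqsubseteq_{r_a}\y$ by coherence, and \eqref{trans} with $\y=\alpha^b(z)$ gives $(K_2)$.

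Suppose now that a lax extension $\hT$ realizes the towers. The first four steps below use nothing else.

\emph{Step 1: a candidate for suprema.} For $X\ne\emptyset$, the constant matrix $\top$ is a structure. It comes from a tower, so $TX$ has a top element. Any $\gamma:X\to TX$ with $e\le\gamma$ and $\gamma\circ\gamma\le\gamma$ therefore defines a tower, equal to $\gamma$ at all levels $a\ne\bot$. For its structure, and for $\phi:K\to TX$, $f:K\to X$, $\z\in TK$, the rule \eqref{barr} gives
\begin{equation}\label{rule}
\phi\le\gamma\cdot f\ \text{ and }\ Tf(\z)\le\gamma(z)\implies\z[\phi]\le\gamma(z)\ .
\end{equation}
Take $\gamma=e_1$, and consider the structure induced along $!:K\to1$, where $K\ne\emptyset$. It comes from a tower, whose level $k$ provides a largest element $\jj_K\in TK$ such that $T!(\jj_K)\le e(*)$. We have $e(i)\le\jj_K$ for all $i\in K$, and thus $T!(\jj_K)=e(*)$. Set $\bigsqcup\phi:=\jj_K[\phi]$. This is an upper bound of the family $\phi$, it is the common value if $\phi$ is constant, and it is preserved by substitutions. Maximality of $\jj_2$ gives $e(0)\sqcup(e(0)\sqcup e(1))\le e(0)\sqcup e(1)$, so that $\x\sqcup(\x\sqcup\y)\le\x\sqcup\y$ in general.

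\emph{Step 2: $(A_1)$.} Let $\y\in TX$ be an upper bound of $\phi:K\to TX$. On $X+\{z\}$, put
\begin{equation}\label{onepoint}
\gamma(x)=e(x)\quad(x\in X)\ ,\qquad\gamma(z)=\y\sqcup e(z)\ .
\end{equation}
By Step 1, $e\le\gamma$ and $\gamma\circ\gamma\le\gamma$. Applying \eqref{rule} to $\z=\jj_K$ and the constant map $f=z$, we get $\bigsqcup\phi\le\y\sqcup e(z)$. Substituting $\y$ for $z$ gives $\bigsqcup\phi\le\y$. So $\bigsqcup\phi$ is the supremum of $\phi$, and $(A_1)$ holds.

\emph{Step 3: $(A_2)$.} Let $\y\in TY$ and $\phi\le\psi:Y\to TX$. Take a disjoint copy $Y'=\{y'\,|\,y\in Y\}$, and let $\z\in T(Y+Y')$ result from $\y$ by substituting $e(y)\vee e(y')$ for each $y$. On $Y+Y'+\{z\}$, put
\[
\gamma(y)=e(y)\ ,\qquad\gamma(y')=e(y)\vee e(y')\ ,\qquad\gamma(z)=\z\vee e(z)\ .
\]
By $(A_1)$, $\z[\gamma]=\z$ and $\gamma\circ\gamma=\gamma$. Apply \eqref{rule} to $\z$, the inclusion $f$, and the map sending both $y$ and $y'$ to $e(y)$. This gives $\y\le\z\vee e(z)$. Substituting $\phi(y)$, $\psi(y)$, $\y[\psi]$ for $y$, $y'$, $z$ respectively, we obtain $\y[\phi]\le\y[\psi]$.

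\emph{Step 4: $(A_4)$.} Suppose $k\ne\top$. Let $\delta$ be the tower of the least structure on $1$, and $\uu=\delta^\top(*)$. Every map from $(1,\delta)$ to a tower is a morphism. On $\{x,y\}$, define $\alpha^\bot=\top$ and, for $a\ne\bot$,
\[
\alpha^a(x)=e(x)\ ,\qquad\alpha^a(y)=\begin{cases}e(x)\vee e(y)&\text{if }a\le k\\ e(x)&\text{otherwise.}\end{cases}
\]
Conditions $(K_0)$ and $(K_1)$ are clear. For $a,b\ne\bot$, the values of $\alpha^a\circ\alpha^b$ are $e(x)$, except at $y$ when $a,b\le k$, in which case $a\otimes b\le k$. So $\alpha$ is a tower, and $Ty(\uu)\le\alpha^\top(y)=e(x)$. By substitution, $\uu[\y]\le\x$ for all $\x,\y\in TX$. Hence $\uu[\y]$ is the least element of $TX$, and it is preserved since $\uu[\y][\phi]=\uu[\y[\phi]]$.

\emph{Step 5: $(A_3)$.} Let $i:X\to X+1$ and $j:X\to X+Y$ be the inclusions. Then $\pi^\circ\cdot i=j$ as matrices, so
\[
\hT1(Ti(\x),T\pi(\z))=\hT(\pi^\circ\cdot i)(\x,\z)=\hT j(\x,\z)=\hT1(Tj(\x),\z)\ .
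\]
If $\hT$ is order-compatible, this yields $(A_3)$, and \textit{ii)} implies \textit{i)}.

It remains to see that $\hT$ is order-compatible whenever it extends the monad. If $k\le\hT1_X(\x,\y)$, then \eqref{cut} applied to \eqref{onepoint} gives $\x\le\y\vee e(z)$, so $\x\le\y$. Conversely, let $\beta$ be the tower of $L(X,1_X)$. If $\x\le\y$, then $Te(\x)\le Te(\y)\le\beta^k(\y)$, which says that $k\le\hT1_X(\x,\y)$.
\end{proof}

\section{Lax extensions of the monad}\label{monadext}

We now let the extension vary, and locate the place where complete distributivity is really needed.

\begin{nr}
\textbf{The largest extension.} Let $\T$ be $\V$-admissible, $r:X\tto Y$ and $\y\in TY$. A \df{test} for $(r,\y)$ is a triple $(\phi,\psi,q)$, with $\phi:X\to TZ$, $\psi:Y\to NZ$ and $q\in NZ$ for some set $Z$, such that
\[
\phi(x)\le\psi^{r(x,y)}(y)\qquad\text{and}\qquad\y[\psi^a]\le q^a
\]
for all $x,y,a$. We define $T^+r(\x,\y)$ as the infimum of $\langle\x[\phi],q\rangle$ over all tests.

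We denote by $\lfloor\x\rfloor_b$ the $\V$-neighborhood whose level $a$ is $\top$ if $a=\bot$, is $\x$ if $\bot\ne a\le b$, and is $\bot$ otherwise. It always exists for $b=k$, and it exists for all $b$ if $\T$ factors through $\Sup$.
\end{nr}

\begin{thm}\label{largest}
Let $\T$ be $\V$-admissible and $\hT$ a lax extension of $T$.
\begin{enumerate}[i)]
\item All matrices $r_\alpha$ are structures for $\hT$ if and only if $\hT\le T^+$. In particular, $\hT$ realizes the towers whenever $\TM\le\hT\le T^+$.
\item If $\hT$ extends the monad and realizes the towers, then $\hT=T^+$.
\item If $\T$ factors through $\Sup$, then $T^+$ is a lax extension of $T$.
\end{enumerate}
\end{thm}

\begin{proof}
\textit{i)} Let $\alpha$ be a tower and $b=r_\alpha(\y,z)$. By $(K_2)$, the triple $(1_{TX},\alpha,\alpha^{(-)\otimes b}(z))$ is a test for $(r_\alpha,\y)$. So $T^+r_\alpha(\X,\y)\otimes b\le r_\alpha(m(\X),z)$, which proves sufficiency.

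Conversely, let $(\phi,\psi,q)$ be a test for $(r,\y)$. Apply Proposition \ref{theta} to $U=X+Y+\{z\}$, with $\theta(x)=\lfloor\phi(x)\rfloor_k$, $\theta(y)=\psi(y)$ and $\theta(z)=q$. The resulting tower satisfies $e(x)\le\alpha^{r(x,y)}(y)$ and $\y\le\alpha^k(z)$. If $r_\alpha$ is a structure and $v=\hT r(\x,\y)$, then \eqref{cut} gives $\x\le\alpha^v(z)$, and so $\x[\phi]=\x[\theta^k]\le q^v$. Thus $\hT\le T^+$. Finally, if $\TM\le\hT$, every structure for $\hT$ is one for $\TM$, and comes from a tower.

\textit{ii)} Let $c$ be the reflexive and transitive matrix on $X+Y$ equal to $r$ on $X\times Y$ and to the identity elsewhere, and let $\beta$ be the tower of $L(X+Y,c)$. Set $\phi(x)=e(e(x))$, $\psi(y)=\beta(e(y))$ and $q=\beta(\y)$. This is a test for $(r,\y)$, by $(T_3)$ and because
\[
\y[\psi^a]=Te(\y)[\beta^a]\le\beta^k(\y)[\beta^a]\le\beta^a(\y)\ .
\]
Hence $T^+r(\x,\y)\le r_\beta(Te(\x),\y)=\hT c(\x,\y)=\hT r(\x,\y)$. The other inequality is \textit{i)}.

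\textit{iii)} Monotonicity is clear, and $(T_1)$ follows from $\TM\le T^+$. Let $r:X\tto Y$, $s:Y\tto W$, $u=T^+r(\x,\y)$ and $v=T^+s(\y,\z)$. Given a test $(\phi,\psi,q)$ for $(s\cdot r,\z)$, define $\chi:Y\to NZ$ by $\chi^a(y)=\bigwedge_w\psi^{a\otimes s(y,w)}(w)$. For each $a$, the triple $(\chi^a,\psi^{a\otimes(-)},q^{a\otimes(-)})$ is a test for $(s,\z)$, so $\y[\chi^a]\le q^{a\otimes v}$. Then $(\phi,\chi,q^{(-)\otimes v})$ is a test for $(r,\y)$, so $\x[\phi]\le q^{u\otimes v}$. This proves $(T_2)$.
\end{proof}

\begin{nr}
\textbf{The up-set monad.} Let $DX$ be the set of upward closed families of subsets of $X$, ordered by reverse inclusion. The monad $\D$ is given by $A\in e(x)\iff x\in A$, and $A\in\x[\phi]\iff\{x\,|\,A\in\phi(x)\}\in\x$. It is coherent, and its substitutions preserve all suprema and infima.
\end{nr}

\begin{cor}\label{ccd}
The towers of every $\V$-admissible monad are realized by a lax extension of that monad if and only if $\V$ is completely distributive. In this case $\TM=T^+$ is the only such extension.
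\end{cor}

\begin{proof}
By Theorems \ref{main} and \ref{largest}, only necessity needs a proof, and we may assume that $D^+$ extends the monad $\D$. Let $c\ne\bot$, let $J$ be the set of down-sets of $\V$ with supremum above $c$, and $d=\bigvee\{a\,|\,a\prec c\}$. Put $Y=\{(j,b)\,|\,b\in j\in J\}$, define $r:1\tto Y$ by $r(*,(j,b))=b$, and set $\y_j=\bigvee_{b\in j}e(j,b)$.

Since $D^+$ dominates the Kleisli extension, we have $b\le D^+r(e(*),\y_j)$ for $b\in j$, so $c\le D^+r(e(*),\y_j)$ for all $j$. For the same reason, and then by $(T_4)$,
\[
c\le D^+D^+r\big(e(e(*)),{\textstyle\bigwedge_j}e(\y_j)\big)\le D^+r\big(e(*),{\textstyle\bigwedge_j}\y_j\big)\ .
\]
Let $\psi(j,b)=\lfloor e(*)\rfloor_b$. For $a\ne\bot$, the element $\bigwedge_j\y_j[\psi^a]$ is $e(*)$ if $a\prec c$, and $\bot$ otherwise. So $(e,\psi,\lfloor e(*)\rfloor_d)$ is a test, and it gives $c\le d$.
\end{proof}

\section{Closure spaces and associativity}\label{clos}

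By \cite[IV.3.2]{MonTop} and \cite{HS}, the categories of lax algebras of associative lax extensions, over all monads and quantales, are up to isomorphism the categories $\KlAlg(\mS)$ with $\mS$ factoring coherently through $\Sup$. We call these categories \df{associative}. They have the following amalgamation property, a variant of the injectivity of Eilenberg--Moore algebras studied in \cite{Seal10}.

\begin{prop}\label{amalg}
Let $B$ and $C$ be objects of an associative category, and provide $A=B\cap C$ with the structure induced by $B$. If the inclusion $A\to C$ is a morphism, then $B\cup C$ has a structure that makes $B\to B\cup C$ a morphism and induces the given structure on $C$.
\end{prop}

\begin{proof}
Let $\beta:B\to SB$ and $\gamma:C\to SC$ be the structure maps, and let $\rho:B\to SC$ be $\gamma$ on $A$ and $\bot$ elsewhere. For $x\in A$, let $\z\in SA$ result from $\beta(x)$ by substituting $\bot$ for the points outside $A$. By coherence $\z\le\beta(x)$, so $\z\le\gamma(x)$ by hypothesis, and
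\[
\beta(x)[\rho]=\z[\gamma]\le\gamma(x)=e(x)[\rho]\le\beta(x)[\rho]\ .
\]
We may thus define $\theta:B\cup C\to SC$ as $\rho\circ\beta$ on $B$ and $\gamma$ on $C$. Proposition \ref{theta} yields a structure map $\omega$ with $\z\le\omega(u)\iff\z[\theta]\le\theta(u)$. For $u\in B$, we have $\beta(u)[\theta]=\beta(u)[\beta][\rho]\le\theta(u)$. For $u\in C$ and $\z\in SC$, the condition $\z[\gamma]\le\gamma(u)$ is equivalent to $\z\le\gamma(u)$.
\end{proof}

\begin{ex}
Theorem \ref{main} produces non-associative categories already for $\V=\two$. Let $E$ be the chain $0<1<2$, and $t(l)=\min(l+1,2)$. Let $TX$ consist of the non-empty pointwise suprema of the maps $t^n(x):E^X\to E$, where $n\ge0$ and $x\in X$ stands for a projection. As $t$ preserves non-empty suprema, this is a submonad of the monad of monotone maps $E^X\to E$, and it is $\two$-admissible by \ref{examples}.

Take $B=\{w,y\}$ with $\beta(w)=w$, $\beta(y)=y\vee t(w)$, and $C=\{y,z\}$ with $\gamma(y)=y$, $\gamma(z)=z\vee t(y)$. Since $t(y)\not\le y\vee t(w)$, the structure induced by $B$ on $\{y\}$ is $y\mapsto y$, and the hypothesis of Proposition \ref{amalg} holds. Its conclusion does not: we would have $2=t(t(w))\le\omega(z)$, whereas $2\not\le\gamma(z)$.
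\end{ex}

\begin{nr}
\textbf{$\V$-valued closure operators.} The objects of $\Cls(\V)$ (see \cite{Seal05,Seal09,LT}) are sets with a map $c:PX\times X\to\V$, monotone in the subset variable, such that
\[
x\in A\implies k\le c(A,x)\qquad\text{and}\qquad\Big(\bigwedge_{y\in B}c(A,y)\Big)\otimes c(B,x)\le c(A,x)\ .
\]
Morphisms satisfy $c(A,x)\le c'(f(A),f(x))$. Infima of structures are pointwise, and a subset carries the restricted structure. Any $f:X\to\V$ defines a structure $c_f$, where $c_f(A,x)$ is the largest $v$ with $(\bigwedge f(A))\otimes v\le f(x)$.

The isomorphism $\KlAlg(\D,\V)\cong\Cls(\V)$ of \cite[5.6]{Seal09}, given by $a\le c(A,x)\iff X\setminus A\notin\alpha^a(x)$, holds for all $\V$. Indeed, $(K_0)$ says that this formula defines $c$, $(K_1)$ is the first condition above, and $(K_2)$ reads $a\otimes c(\{y\,|\,a\le c(A,y)\},x)\le c(A,x)$, which by monotonicity is the second. The condition on morphisms reads $c(f^{-1}(B),x)\le c'(B,f(x))$.
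\end{nr}

\begin{thm}\label{frame}
The following conditions on $\V$ are equivalent.
\begin{enumerate}[i)]
\item $\V$ is completely distributive and $\otimes=\wedge$.
\item $\KlAlg(\T,\V)$ is associative for every $\T$ factoring coherently through $\Sup$.
\item $\Cls(\V)$ is associative.
\end{enumerate}
\end{thm}

\begin{proof}
Assume \textit{i)}. Antitone maps $p:\V\to TX$ form a monad, with constant unit $e$ and levelwise substitution $p[\phi]^a=p^a[\phi^a]$. Since $NX$ is closed under pointwise infima, there is a least $\overline p\in NX$ above $p$. The family $(\bigwedge_{b\prec c}p^b)_c$ is a $\V$-neighborhood above $p$, so $\overline p^{\,c}\le p^b$ for $b\prec c$. Hence $\overline p[\overline\phi]^c\le\bigwedge_{b\prec c}p[\phi]^b\le\overline{p[\phi]}^{\,c}$, and therefore
\[
\overline{\overline p[\overline\phi]}=\overline{p[\phi]}\ .
\]
Thus $N$ is a quotient monad, with unit $\overline e$ and substitution $\overline{p[\phi]}$. It is coherent. It factors through $\Sup$, because suprema in $NX$ are the closures of pointwise suprema. Its Kleisli algebras are the maps $\alpha:X\to NX$ with $e\le\alpha^a$ and $\alpha^a\circ\alpha^a\le\alpha^a$ for all $a$. Since $k=\top$ and $\alpha^a\circ\alpha^b\le\alpha^{a\wedge b}\circ\alpha^{a\wedge b}$, these are the towers. The morphisms agree as $Nf(p)=\overline{Tf\cdot p}$. This proves \textit{ii)}, of which \textit{iii)} is the case $\T=\D$.

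Assume \textit{iii)}. Let $I$ be a disjoint union of sets $I_j$ ($j\in J$), and $a_i,b_i\in\V$ for $i\in I$. We claim that
\begin{equation}\label{dist}
\bigwedge_{j\in J}\bigvee_{i\in I_j}a_i\otimes b_i\ \le\ d:=\bigvee_{U\subseteq I}\Big(\bigwedge_{i\in U}a_i\Big)\otimes\Big(\bigwedge_{j\in J}\bigvee_{i\in U\cap I_j}b_i\Big)\ .
\end{equation}
Let $A=I+\{z\}$, $B=A+J$ and $C=A+\{x\}$. For $U\subseteq A$, let $\chi_U$ be $k$ on $U$ and $\bot$ elsewhere, and define $g_U:B\to\V$ by
\[
g_U(i)=\chi_U(i)\ ,\qquad g_U(j)=\bigvee_{i\in U\cap I_j}b_i\ ,\qquad g_U(z)=\chi_U(z)\vee\bigwedge_{j\in J}g_U(j)\ .
\]
Provide $B$ with $c=\bigwedge_Uc_{g_U}$. Then $b_i\le c(\{i\},j)$ for $i\in I_j$, $k\le c(J,z)$, and $c(U,u)\le g_U(u)$ for $U\subseteq A$. Provide $C$ with $c_f$, where $f(i)=a_i$, $f(z)=d$ and $f(x)=k$. By the choice of $d$, we have $(\bigwedge f(U))\otimes g_U(u)\le f(u)$ for all $U\subseteq A$ and $u\in A$, so $A\to C$ is a morphism. Let $\omega$ be the structure given by Proposition \ref{amalg}, and $h=\omega(\{x\},-)$. Then $h=f$ on $A$. The closure axioms give $a_i\otimes b_i\le h(j)$ for $i\in I_j$, and $\bigwedge_jh(j)\le h(z)=d$. This is \eqref{dist}.

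Take two singletons $I_j$, with $(a_1,b_1)=(a,k)$ and $(a_2,b_2)=(k,a)$. Then \eqref{dist} reads $a\le(a\wedge k)\otimes(a\wedge k)$. So $k=\top$ and every element is idempotent, which forces $\otimes=\wedge$. Finally, let the $I_j$ be copies of the down-sets with supremum above a given $v$, with $a_i=i$ and $b_i=\top$. Only the sets $U$ meeting every $I_j$ contribute to $d$, and for these $\bigwedge_{i\in U}a_i\prec v$. Hence $v\le\bigvee\{a\,|\,a\prec v\}$.
\end{proof}

\begin{rem}
In particular, closure spaces over the additive quantale $[0,\infty]$ admit no associative presentation at all, in contrast with approach spaces \cite{MonTop}.
\end{rem}

\section{Changing the monad and the quantale}\label{counter}

Corollary \ref{ccd} keeps the monad fixed. This matters, since $\Cls(\V)$ always consists of the lax algebras for a lax extension of the powerset monad \cite{LT}. We now show that such a change of presentation is not always available, in either direction.

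\begin{nr}
\textbf{The graph monad.} Let $TX$ be the set of pairs $(A,R)$ with $A\subseteq X$ and $R\subseteq A\times A$ symmetric, ordered by inclusion. Put $e(x)=(\{x\},\emptyset)$ and, for $\phi(x)=(A_x,R_x)$,
\[
(A,R)[\phi]=\Big(\bigcup_{x\in A}A_x\ ,\ \bigcup_{x\in A}R_x\cup\bigcup_{(x,y)\in R}A_x\times A_y\Big)\ .
\]
This monad factors coherently through $\Sup$. A tower $\alpha$ is described by the largest levels $d(x,z)$ and $\sigma(x,y;z)$ at which the vertex $x$ and the edge $(x,y)$ belong to $\alpha(z)$. Thus, towers correspond to pairs $(d,\sigma)$, with $d$ reflexive and transitive, such that
\begin{gather*}
\sigma(x,y;z)=\sigma(y,x;z)\le d(x,z)\ ,\qquad\sigma(x,y;w)\otimes d(w,z)\le\sigma(x,y;z)\ ,\\
(d(x,p)\wedge d(y,q))\otimes\sigma(p,q;z)\le\sigma(x,y;z)\ .
\end{gather*}
Morphisms are the maps that do not decrease $d$ and $\sigma$.

Let $\V_6=\{\bot,a_1,a_2,a_3,b,k\}$, where $\bot<a_i<b<k$ and the $a_i$ are pairwise incomparable. It is a commutative quantale with unit $k$ when all products not involving $k$ are $\bot$.
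\end{nr}

\begin{thm}\label{notlax}
For the graph monad $\T$, the category $\KlAlg(\T,\V_6)$ is not isomorphic to $\Alg(\mS,\W)$ for any quantale $\W$ and any lax extension $\hS$ of a monad $\mS$.
\end{thm}

\begin{proof}
Suppose it is, so that every structure is both a pair $(d,\sigma)$ and a $\W$-matrix $r$. We write $\x\to_uz$ for $u\le r(\x,z)$, and omit $u$ when it is the unit $\ell$ of $\W$. By \eqref{barr}, $\x\to y$ and $e(y)\to_uz$ imply $\x\to_uz$. In $L(X,c)$ we always have $\X\to m(\X)$.

An \df{atomic condition} $R(\vec x;z)$ is an inequality $v\le d(x_1,z)$ or $v\le\sigma(x_1,x_2;z)$, with $v\in\{a_1,a_2,a_3,k\}$. Let $H$ be $\{x_1\}$ or $\{x_1,x_2\}$ accordingly, and let $G$ be the least structure on $H+\{z\}$ satisfying $R$. Its only non-trivial values are the $d(x_i,z)$ and the one named in $R$, all equal to $v$. Replacing the value named in $R$ by the unique lower cover of $v$ gives the largest structure $G'$ strictly below $G$.

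\emph{Step 1: the two descriptions have the same columns.} The matrix $\delta=e^\circ\cdot\hS1_X$ is induced by $L(X,1_X)$ along $e$, and by \eqref{cut} it is the least structure. For a structure $r$, let $r_z$ be equal to $r$ in the column $z$ and to $\delta$ elsewhere. This is a structure: transitivity at $z$ follows from $r_z\le r$, and for $y\ne z$,
\[
\hS r_z(\X,\y)\otimes\hS1(\y,e(y))\le\hS r_z(\X,e(y))=\hS\delta(\X,e(y))\le\delta(m(\X),y)\ ,
\]
because $y^\circ\cdot r_z=y^\circ\cdot\delta$. Let $\Theta_z$ arise in this way from the largest structure, so that $\Theta_y\wedge\Theta_z=\delta$ for $y\ne z$.

Take for $R$ the condition $k\le\sigma(x_1,x_2;z)$. The $G_y$ are not all below $G'$, so $G=G_y$ for some $y$. This $y$ is unique since $G\ne\delta$, and by symmetry $y=z$. Hence every map from $G$ to $(X,\Theta_z)$ that sends $z$ to $z$ is a morphism. It follows that $d(-,z)$ and $\sigma(-,-;z)$ are constantly $k$ in $\Theta_z$. As this holds for every point, $\Theta_y\wedge\Theta_z=\delta$ shows that $d(-,y)$ and $\sigma(-,-;y)$ are trivial in $\Theta_z$ for $y\ne z$.

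On $\{y,z\}$, the infimum of $\Theta_z$ and of the structure induced by $(1,\delta)$ satisfies $e(y)\to z$, and it is the least structure with $d(y,z)=k$. So, in every object,
\begin{equation}\label{unit}
d(y,z)=k\implies e(y)\to z\ .
\end{equation}

\emph{Step 2: atomic conditions are convergences.} For any $R$, both $G$ and $G'$ lie below $\Theta_z$. So there are $\x\in S(H+\{z\})$ and $u\in\W$ such that $\x\to_uz$ holds in $G$ and fails in $G'$. We write $\x(\vec x,h)$ for the image of $\x$ under a map, where $h$ is the image of $z$. In every object,
\begin{equation}\label{atomic}
R(\vec x;z)\implies\x(\vec x,z)\to_uz\ ,\qquad\x(\vec x,h)\to_uz\implies R(\vec x;z)\ .
\end{equation}
The first implication is clear. If the second fails, it fails for an induced structure on $H+\{h,z\}$. Take its infimum with $\Theta_z$ and with the structure induced by $G$ along the map $\pi$ identifying $h$ with $z$. We still have $\x(\vec x,h)\to_uz$. Moreover $\pi$ is now a morphism into $G'$, since $R(\vec x;z)$ fails and the column of $h$ is trivial. This contradicts the choice of $\x$ and $u$.

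\emph{Step 3: a dichotomy.} Let $t=d(x_1,y)$ in the least structure on $H+\{h,y\}$ with $\x(\vec x,h)\to y$. Let $t'=d(y,z)$ in the least structure on $\{y,z\}$ with $e(y)\to_uz$. These structures lie below $\Theta_y$ and $\Theta_z$. Glue their matrices $d$ by setting $d(p,z)=d(p,y)\otimes t'$ and $d(z,p)=\bot$ for $p\in H+\{h\}$, and put $\sigma(p,q;w)=d(p,w)\wedge d(q,w)$. Both inclusions into the resulting object are morphisms, so $\x(\vec x,h)\to_uz$ there, and \eqref{atomic} gives $v\le t\otimes t'$. In $\V_6$ this leaves two cases.

(a) \emph{$t=k$ and $v\le t'$.} In $L(H+\{z\},1)$ we have $Se(\x)\to\x$, so $d(e(x_1),\x)=k$, and $\ell\le\hS1(e(x_1),\x)$ by \eqref{unit}. By \eqref{cut}, $e(x_1)\to_uz$ in $G$. As $G$ induces on $\{x_1,z\}$ the least structure with $v\le d(x_1,z)$, every object satisfies
\[
v\le d(x,z)\iff e(x)\to_uz\ .
\]

(b) \emph{$t'=k$ and $v\le t$.} Let $c$ be the identity on $\{y,z\}$, except that $c(y,z)=u$. In $L(\{y,z\},c)$, condition $(T_3)$ gives $e(e(y))\to_ue(z)$, so $d(e(y),e(z))=k$. By \eqref{unit}, $\ell\le\hS c(e(y),e(z))=\hS u(e(*),e(*))$, where $u$ is viewed as a matrix $1\tto1$. By \eqref{cut}, $\to_u$ therefore implies $\to$, and every object satisfies
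\[
R(\vec x;z)\implies\x(\vec x,z)\to z\ ,\qquad\x(\vec x,h)\to z\implies v\le d(x_1,z)\ .
\]

For the condition $k\le\sigma(x_1,x_2;z)$ we are in case (a), so $e(z)\to_uz$ always holds, and $\to$ implies $\to_u$. Denote the corresponding element $\x$ by $\s$. By \eqref{atomic}, any points $\y_1,\y_2,\y_3$ of an algebra $L(X,c)$ satisfy
\begin{equation}\label{sigma}
\sigma(\y_1,\y_2;\s[\y_1,\y_2,\y_3])=k\ .
\end{equation}

\emph{Step 4: the contradiction.} Let $K=\{w_1,w_2,w_3,h\}$, $X=K+\{x,x'\}$, and $p_1=p_2=x$, $p_3=x'$. Let $(\x_i,u_i)$ correspond to the condition $a_i\le d(x_1,z)$. In case (a), set $c(p_i,w_i)=u_i$ and $\y_i=e(w_i)$. Otherwise, set $c(p_i,w_i)=\bot$ and $\y_i=\x_i(p_i,w_i)$. Let $c:X\tto X$ be the identity elsewhere; it is reflexive and transitive. In both cases, $a_i\le d(e(p_i),\y_i)$ in $L(X,c)$. Put
\[
\pp_1=\s[\y_1,\y_2,e(h)]\ ,\qquad\pp_2=\s[\pp_1,\y_3,e(h)]\ ,\qquad\pp=\s[\pp_2,e(h),e(h)]\ .
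\]
By \eqref{sigma}, $a_3\le a_1\vee a_2\le d(e(x),\pp_1)$. Hence $a_3\le\sigma(e(x),e(x');\pp_2)\le\sigma(e(x),e(x');\pp)$. We also have $d(e(h),\pp)=k$. Let $(\z,u)$ correspond to the condition $a_3\le\sigma(x_1,x_2;z)$. Then $\z(e(x),e(x'),\pp)\to_u\pp$ by \eqref{atomic}, and $\z(e(x),e(x'),e(h))\to_u\pp$ by \eqref{unit} and \eqref{barr}. This means that
\begin{equation}\label{key}
u\le\hS c(\z(x,x',h),\pp)\ .
\end{equation}

Define an object $M$ on $X+\{z\}$ by the following non-trivial values. Let $d(p_i,w_i)=a_i$, $d(x,z)=d(x',z)=b$, and $d(p,z)=k$ for $p\in K$. Let $\sigma(p,q;z)$ be $k$ if $p,q\in K$, be $\bot$ if $\{p,q\}=\{x,x'\}$, and be $b$ otherwise. The axioms hold because $b\otimes b=\bot$, and $d(x,p)\wedge d(x',q)=\bot$ for all $p,q\in K$.

Every $\uu\in SK$ satisfies $\uu\to z$ in $M$. Indeed, extend $(K+\{y\},\Theta_y)$ by a point $z$ with $d(p,z)=\sigma(p,q;z)=k$ for $p,q\in K+\{y\}$, and no other non-trivial value. There $\uu\to y$ and $e(y)\to z$, so $\uu\to z$; and the inclusion of the subspace $K+\{z\}$ into $M$ is a morphism. Now $\pp$ results from an element of $SK$ by substituting $\y_i$ for $w_i$, and $\y_i\to w_i$ in $M$ by Step 3. So $\pp\to z$ by \eqref{barr}. Step 3 also gives $e(p)\to_{c(p,q)}q$ in $M$ for all $p,q\in X$. Thus \eqref{key} and \eqref{cut} yield $\z(x,x',h)\to_uz$, and \eqref{atomic} gives $a_3\le\sigma(x,x';z)=\bot$, which is absurd.
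\end{proof}

\begin{nr}
\textbf{Relational semirings.} Let $\T$ now be the monad $TX=\mathbb{N}[X]$ of commutative semirings. Its functor is the square of the multiset functor, so it preserves weak pullbacks, and Barr's construction \cite{Barr} gives a lax extension of the monad to relations \cite[III.1.11]{MonTop}. A structure is a relation $p\to x$ between polynomials and points that contains all $x\to x$ and is closed under the following rule. If $p\to z$, write $p$ as a sum of monomials with coefficient $1$, and replace each occurrence of a variable $y$, independently, by some polynomial converging to $y$; the result converges to $z$.
\end{nr}

\begin{thm}\label{nottower}
The category $\Alg(\T,\two)$ of relational semirings is not isomorphic to $\KlAlg(\mS,\V)$ for any quantale $\V$ and any $\V$-admissible monad $\mS$.
\end{thm}

\begin{proof}
Suppose it is. The least tower is $\delta(x)=\lfloor e(x)\rfloor_k$. For a tower $\alpha$ and a subset $Y$, the family $\alpha_Y$ equal to $\alpha$ on $Y$ and to $\delta$ elsewhere is again a tower. So a tower that is an atom in the lattice of structures differs from $\delta$ at exactly one point, its \df{center}, which is fixed by all its automorphisms. If $x$ does not occur in $p$, then adding $p\to x$ to the least structure gives an atom $[p\to x]$.

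Let $Z=\{u_1,u_2,u_3,u_4,w,y_1,y_2,z\}$, $Y=\{y_1,y_2\}$, $f=u_1u_2$, $g=u_3u_4$, and $q=3f^2+g^2$. On $Z$, the atoms $[f\to w]$ and $[g\to w]$ have center $w$, and $[q\to z]$ has center $z$, since in each case no other point is fixed by all automorphisms. Likewise, the atom $\tau=[y_1y_2\to z]$ on $Y+\{z\}$ has center $z$.

Put $M=\{w,f,g\}$ and $M+M=\{n+n'\,|\,n,n'\in M\}$. We define two structures on $Z$ by their non-trivial convergences. In both, all elements of $M+M$ converge to $y_1$ and $y_2$. In $\beta$, we add $f\to w$ and $g\to w$. In $\gamma$, we add instead
\[
y_1y_2\to z\qquad\text{and}\qquad np+n'p'\to z\quad\text{for }n,n'\in M,\ \ p,p'\in Y\cup(M+M)\ .
\]
Both are closed under the rule. We do not have $q\to z$ in $\gamma$: a summand $np$ containing $g^2$ has $n=g$ and contributes two monomials divisible by $g$, whereas $q$ has only one.

The tower $\beta_Y$ lies below $\beta$ and contains no atom with center $w$. Hence $\beta_Y\le\gamma$, so that $\beta(y)\le\gamma(y)$ for $y\in Y$. Let $\omega$ be the tower given by Proposition \ref{theta} for the map $\theta$ equal to $\beta$ on $X=Z\setminus\{z\}$ and to $\gamma$ at $z$. Since $e\le\theta^k$, we have $\omega(z)\le\gamma(z)$.

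Let $\beta_0$ be induced by $\beta$ on $X$. For $x\in X$, we have $\beta_0^b(x)[\theta^a]=\beta_0^b(x)[\beta^a]\le\beta^{a\otimes b}(x)$, so the inclusion $(X,\beta_0)\to(Z,\omega)$ is a morphism. So is the inclusion $(Y+\{z\},\tau)\to(Z,\omega)$. Indeed, only the center $z$ needs checking; as $\theta\le\gamma$ on $Y+\{z\}$, and the inclusion is a morphism into $\gamma$, we have $\tau^b(z)[\theta^a]\le\tau^b(z)[\gamma^a]\le\gamma^{a\otimes b}(z)$.

In $\omega$ we therefore have $y_1y_2\to z$ and $2w\to y_i$, so $4w^2\to z$. Since $f\to w$ and $g\to w$, it follows that $q\to z$. But the atom $[q\to z]$ has center $z$ and $\omega(z)\le\gamma(z)$, so $q\to z$ in $\gamma$, a contradiction.
\end{proof}

\end{document}
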